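\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}\ }{\hfill$\Box$\bigskip}

\begin{document}

\title{A direct proof of the spectral Erd\H{o}s--Stone--Bollob\'{a}s theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov showed that a graph of order $n$ with largest eigenvalue at least
$(1-1/(r-1)+c)n$ has a complete $r$-partite subgraph in which $r-1$ parts have
$\lfloor (c/r^{r})^{r}\ln n\rfloor$ vertices and the last has more than
$n^{1-c^{r-1}}$, provided that $r\geq3$ and $(c/r^{r})^{r}\ln n\geq1$.

We give a short, self-contained proof, which also replaces $c/r^{r}$ by $c/3$.
It consists of maximizing one quadratic form and then repeating one pigeonhole
step. It counts no cliques and assumes no extremal theorem.\medskip

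\textbf{Keywords:} \textit{largest eigenvalue; complete multipartite subgraph;
Erd\H{o}s--Stone--Bollob\'{a}s theorem; vertex weights}
\end{abstract}

The purpose of this note is to prove Nikiforov's spectral
Erd\H{o}s--Stone--Bollob\'{a}s theorem \cite{Nik09} from first principles.

Erd\H{o}s and Stone \cite{ErSt46} discovered that edge density
$1-1/(r-1)+c$ forces a complete $r$-partite subgraph whose parts grow with the
order $n$ of the graph. Bollob\'{a}s and Erd\H{o}s \cite{BoEr73} obtained parts
of order $\log n$, and Chv\'{a}tal and Szemer\'{e}di \cite{ChSz81} found the
right dependence on $c$. Nikiforov proved that a condition on the largest
eigenvalue already gives logarithmic parts. His proof combines two substantial
results: a spectral lower bound on the number of $r$-cliques \cite{BoNi07}, and
the theorem that many $r$-cliques force a large complete $r$-partite subgraph
\cite{Nik08}. We need neither.

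Throughout, $\mu(G)$ is the largest eigenvalue of the adjacency matrix of $G$,
and $K_{r}(s_{1},\ldots,s_{r})$ is the complete $r$-partite graph with the
indicated part sizes. Subgraphs need not be induced. We prove the following.

\begin{theorem}\label{main}
Suppose that $r\geq3$, $c>0$ and $s=\lfloor(c/3)^{r}\ln n\rfloor\geq1$. Every
graph $G$ of order $n$ with
\[
\mu(G)\geq\Bigl(1-\frac{1}{r-1}+c\Bigr)n
\]
has a subgraph $K_{r}(s,\ldots,s,t)$ with $t>n^{1-c^{r-1}}$.
\end{theorem}

Since $c/3>c/r^{r}$, this contains Theorem 1 of \cite{Nik09}, over the whole of
its range of $r$, $c$ and $n$. As in that paper, the spectral
Erd\H{o}s--Stone--Simonovits theorem follows.

\begin{theorem}\label{ess}
If a graph $F$ has chromatic number $r\geq3$, then the maximum of $\mu(G)$ over
the $F$-free graphs $G$ of order $n$ is $(1-1/(r-1)+o(1))n$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
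\item[-] The edge version of Theorem \ref{main} is a special case, because
$\mu(G)\geq2e(G)/n$.

\item[-] According to \cite{Nik09}, Theorem \ref{ess} was first proved by Babai
and Guiduli, with the Regularity Lemma. Extensions to edge and walk counts are
due to Li, Liu and Zhang \cite{LLZ25}.

\item[-] Two recent papers are close to this one in their use of vertex
weights. C.~Liu \cite{Liu26} transfers edge bounds to spectral bounds by
sampling vertices according to a Perron vector. Y.~Li \cite{Li26} deduces
spectral bounds from Tur\'{a}n theorems for probability vectors with small
entries. Both treat fixed forbidden graphs and take the edge theorem as an
input, and the second also uses the removal lemma. The argument below does not
pass through the edge theorem.

\item[-] The blow-up theorem of \cite{Nik08} now has other proofs, with better
constants; see Fox, Wigderson and Zhou \cite{FWZ26} and the references there.
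A proof of Theorem \ref{main} through these would still require the spectral
clique count.
\end{itemize}

\subsubsection*{Proofs}

The classical proof of the Erd\H{o}s--Stone theorem first deletes vertices of
small degree, and then builds the multipartite graph one part at a time
\cite{ErSt46,BoEr73}. We keep the second step, in weighted form. The new point
is that a single maximization replaces both the deletion process and the
passage from eigenvalues to edges or cliques.

This maximization has familiar sources. Optimizing $p^{T}Ap$ over the simplex
is the method of Motzkin and Straus \cite{MoSt65}, and testing that form on a
Perron vector is due to Wilf \cite{Wil86}. Subtracting a multiple of the
identity to spread out the maximizer is a device used in clustering by Pavan
and Pelillo \cite{PaPe03}.

We write $N(v)$ for the neighborhood of $v$ and, given vertex weights $p_{v}$,
we set $p(X)=\sum_{v\in X}p_{v}$.

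\begin{lemma}\label{weights}
Let $G$ be a graph of order $n$, and let $0<\varepsilon\leq\mu(G)/n$. There are
nonnegative vertex weights $p_{v}$ with sum $1$ such that
\[
p(N(v))\geq\frac{\mu(G)}{n}-\varepsilon+\varepsilon np_{v}
\qquad\text{whenever }p_{v}>0.
\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, and put $B=A-\varepsilon nI$. Choose $p$
to maximize $p^{T}Bp$ among the nonnegative vectors with sum $1$. One such
vector is an eigenvector $x$ of $A$ for $\mu(G)$. As $\sum x_{v}^{2}\geq1/n$,
\[
p^{T}Bp\geq x^{T}Bx=(\mu(G)-\varepsilon n)\sum_{v}x_{v}^{2}
\geq\frac{\mu(G)}{n}-\varepsilon.
\]
Moving weight $\delta$ from $u$ to $v$ changes $p^{T}Bp$ by
$2\delta\bigl((Bp)_{v}-(Bp)_{u}\bigr)+O(\delta^{2})$. By maximality, $(Bp)_{v}$
is therefore the same for all $v$ with $p_{v}>0$, and so it equals its weighted
average $p^{T}Bp$. Finally, $(Bp)_{v}=p(N(v))-\varepsilon np_{v}$.
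\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=r-1$ and $q=\lceil2/c\rceil$. Since $\mu(G)<n$, we have
$c<1/k\leq1/2$. Hence $4\leq q\leq3/c$ and
\begin{equation}\label{size}
q^{r}s\leq\ln n.
\end{equation}
Apply Lemma \ref{weights} with $\varepsilon=1/q$, and let $U$ be the set of
vertices of positive weight. As $c\geq2/q$, each $v\in U$ satisfies
$1\geq p(N(v))\geq1-1/k+1/q+np_{v}/q$. Thus
\begin{equation}\label{two}
p(U\setminus N(v))\leq\frac{1}{k}-\frac{1}{q}
\qquad\text{and}\qquad p_{v}\leq\frac{q}{n}.
\end{equation}

We show by induction on $j=1,\ldots,r$ that $G[U]$ contains a complete
$j$-partite graph with parts of size $q^{r-j}s$. For $j=1$ this holds because
$|U|\geq n/q\geq q^{r-1}s$, by (\ref{two}) and (\ref{size}).

Suppose that we have such a graph for some $j\leq k$. Let $S$ be its vertex set,
and write the size of its parts as $qm$, where $m=q^{r-j-1}s$. Call a vertex of
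$U$ \emph{good} if it has at least $m$ neighbors in every part, and let $W$ be
the set of good vertices. Each $w\in U\setminus W$ has
$|S\setminus N(w)|>(q-1)m$, so double counting gives
\[
(q-1)m\,p(U\setminus W)\leq\sum_{v\in S}p(U\setminus N(v))
\leq kqm\Bigl(\frac{1}{k}-\frac{1}{q}\Bigr)=(q-k)m.
\]
Therefore $p(W)\geq(k-1)/(q-1)>1/q$, and $|W|>n/q^{2}$ by (\ref{two}).

The set $S$ has $2^{jqm}$ subsets, so some set $T$ of more than
$nq^{-2}2^{-jqm}$ good vertices have the same neighborhood in $S$. This
neighborhood has at least $m$ vertices in every part, and it misses $T$ because
$G$ has no loops. So $G[U]$ contains $K_{j+1}(m,\ldots,m,|T|)$.

To estimate $|T|$, note that $q^{2}\leq2^{qm}$, that $j+1\leq2^{j}$, and that
$qm\leq q^{-j}\ln n$ by (\ref{size}). Hence
\begin{equation}\label{last}
|T|>ne^{-(j+1)qm}\geq n^{1-(2/q)^{j}}\geq n^{1-c^{j}}.
\end{equation}
In particular $|T|>\sqrt{n}\geq\ln n\geq m$, and the induction goes through. In
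its last step $j=r-1$ and $m=s$, so we have found $K_{r}(s,\ldots,s,|T|)$ with
$|T|>n^{1-c^{r-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ess}]
Fix $0<c<1/2$. For large $n$, every part of the graph in Theorem \ref{main} has
at least $|V(F)|$ vertices, so that graph contains $F$. Thus $F$-free graphs of
large order have $\mu(G)<(1-1/(r-1)+c)n$. Conversely, the balanced complete
$(r-1)$-partite graph of order $n$ is $F$-free, and its largest eigenvalue is at
least its minimum degree, which exceeds $(1-1/(r-1))n-1$.
\end{proof}

\subsubsection*{Concluding remark}

The proof of Theorem \ref{main} applies unchanged to any positive integer
$s\leq(c/3)^{r}\ln n$, and the first inequality in (\ref{last}) then gives
$t>ne^{-3rs/c}$. For $s=\lfloor(c/r^{r})^{r}\ln n\rfloor$ this yields
$t>n^{1-(c/r^{r})^{r-1}}$, since $3r\leq r^{r}$. So we also recover the sharper
bound on $t$ that is implicit in the proof in \cite{Nik09}.

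\end{document}
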